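\documentclass[reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amssymb,mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Prs}{Pr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\R}{\mathbb R}
\newcommand{\Sw}{\mathcal S}
\newcommand{\Li}{\mathcal L}
\newcommand{\one}{\mathbf 1}
\newcommand{\tM}{\widetilde M}
\newcommand{\eps}{\varepsilon}

\title[Small scatterers in negative curvature]{Delocalization of eigenfunctions for point-perturbations and small scatterers in negative curvature}
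\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study high-energy eigenfunctions on a closed manifold of negative curvature containing finitely many scatterers. We assume only that, at frequency $\lambda$, the scatterers have radius at most $\lambda^{-\alpha}$ for some $\alpha>1/2$. This covers point-perturbations of the Laplacian with arbitrary energy-dependent couplings, whose semiclassical measures were recently shown to be invariant under the geodesic flow. We prove that the semiclassical measures are invariant, that their entropy is at least half of their mean unstable expansion rate, and that on surfaces they have full support. The exponent $1/2$ is optimal: for $\alpha<1/2$, one scatterer can confine eigenfunctions to a closed geodesic. In particular, on a negatively curved surface, the mass that an eigenfunction of a point-perturbation gives to an open set is bounded below uniformly in the energy and in the coupling.
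\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ be a closed connected Riemannian manifold of dimension $d\ge2$, and let $\Delta\ge 0$ be its Laplacian. A basic problem of quantum chaos is to decide where in phase space a high-energy eigenfunction can live. If $h_n\to0^+$ and $(u_n)$ is bounded in $L^2(M)$, the limit points of the distributions
\[
b\mapsto\langle u_n,\Op_{h_n}(b)u_n\rangle,\qquad b\in C_c^\infty(T^*M),
\]
are positive measures, called \emph{semiclassical defect measures}. For normalized solutions of $h_n^2\Delta u_n=u_n$ they are probability measures on $S^*M$, invariant under the geodesic flow $\phi_t$.

In negative curvature, two further restrictions are known. The first concerns the Kolmogorov--Sinai entropy, which is positive by a theorem of Anantharaman \cite{A}. Let $J^u$ be the unstable Jacobian of $\phi_1$. Anantharaman and Nonnenmacher \cite{AN} proposed the bound
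\begin{equation}\label{half}
h_{\rm KS}(\mu)\ge\frac12\int_{S^*M}\log J^u\,d\mu
\end{equation}
and proved it in constant curvature. Rivi\`ere \cite{R} proved it for surfaces. The second restriction, due to Dyatlov and Jin \cite{DJ} and to Dyatlov, Jin and Nonnenmacher \cite{DJN}, is that on surfaces these measures have full support.

We ask whether these restrictions survive in the presence of scatterers. The standard model, for $d=2,3$, is a \emph{point-perturbation} $\Delta_{Q,L}$. This is a self-adjoint extension of $\Delta|_{C_c^\infty(M\setminus Q)}$, where $Q$ is a finite set and the parameter $L$ describes the coupling. Verdasco \cite{V1} considered sequences
\begin{equation}\label{point}
h_n^2\Delta_{Q,L_n}u_n=u_n,\qquad \|u_n\|_{L^2(M)}=1,\qquad h_n\to0^+,
\end{equation}
with arbitrary $L_n$. He showed that their semiclassical defect measures are probability measures on $S^*M$, and that they are invariant under a non-focality condition that always holds in negative curvature. His proof approximates $u_n$ by quasimodes of $\Delta$ with error $o(h_n)$. With B\'erard's logarithmic remainder \cite{Be}, such an approximation can reach errors of order $h_n/|\log h_n|$. That is still not enough for \eqref{half} or for full support, because quasimodes of this accuracy can concentrate on a closed geodesic \cite{Br,EN}.

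We prove that both restrictions do survive, and we determine the exponent that governs how large the scatterers may be. We impose no boundary condition and assume only that
\begin{equation}\label{hyp}
(h_n^2\Delta-1)u_n=0\ \text{ in }\ \{\dist(\cdot,Q)>h_n^\alpha\},\qquad \|u_n\|_{L^2(M)}=1,\qquad h_n\to0^+ .
\end{equation}
Some mass may then be trapped inside the scatterers. Our main result describes the rest.

\begin{theorem}\label{main}
Let $(M,g)$ be a closed connected manifold of dimension $d\ge2$ with negative sectional curvature. Let $Q\subset M$ be finite and let $\alpha>1/2$. Let $\mu_0$ be a semiclassical defect measure of a sequence satisfying \eqref{hyp}. Suppose that the restriction of $\mu_0$ to $T^*(M\setminus Q)$ is not zero, and let $\mu$ be the probability measure proportional to this restriction. Then:
\begin{enumerate}
\item $\mu$ is carried by $S^*M$ and is invariant under the geodesic flow.
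\item $\mu$ satisfies the entropy bound \eqref{half}.
\item If $d=2$, then $\mu(\mathcal U)\ge c>0$ for every nonempty open set $\mathcal U\subset S^*M$, where $c$ depends only on $M,g,Q,\alpha$ and $\mathcal U$.
\end{enumerate}
\end{theorem}

For point-perturbations no mass is trapped, and we obtain the following.

\begin{corollary}\label{cor}
Let $(M,g)$ be as above, with $d=2$ or $3$, and let $Q$ be finite.
\begin{enumerate}
\item Every semiclassical defect measure of a sequence \eqref{point} satisfies \eqref{half}. In constant curvature, at most half of its mass lies on closed geodesics.
\item If $d=2$, every such measure has full support. Moreover, for every nonempty open $\Omega\subset M$ there is $c_\Omega>0$ such that
\[
\|u\|_{L^2(\Omega)}\ge c_\Omega\|u\|_{L^2(M)}
\]
for every $L$ and every eigenfunction $u$ of $\Delta_{Q,L}$ with nonnegative eigenvalue.
\end{enumerate}
\end{corollary}

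\begin{remark}
The exponent $1/2$ is optimal. For $\alpha<1/2$, a self-adjoint perturbation supported in one ball of radius $h_n^\alpha$ can produce eigenfunctions that concentrate entirely on a closed geodesic (Proposition~\ref{sharp}). We do not treat $\alpha=1/2$, and we make no claim of full support when $d\ge3$.
\end{remark}

\begin{remark}
Condition \eqref{hyp} allows obstacles with any boundary condition, potentials of any size, and changes of metric or topology, provided they are confined to the balls of radius $h_n^\alpha$. One extends the solution by zero inside the balls. The scatterers may thus be almost $h_n^{-1/2}$ wavelengths wide.
\end{remark}

Point scatterers entered quantum chaos through the work of \v Seba \cite{Se}. Their eigenfunctions have mostly been studied on rectangles and tori \cite{KMW,RU,KU1,KU2} and on spheres \cite{V2}, where the Laplace eigenfunctions are explicit. In negative curvature, the closest results we know besides \cite{V1} concern other singular operators. Wu, Zhang and Zhou \cite{WZZ} prove observability for rough potentials on hyperbolic surfaces. For pseudo-Laplacians on surfaces with cusps, Studnia \cite{St} proves quantum ergodicity, and Cohen, Li and Tao \cite{CLT} bound the mass in a compact region from below. Treating a scatterer as a black box follows \cite{BZ}.

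Our proof studies the wave $e=Uu-u$ emitted by the scatterers in one unit of time, where $U$ is the free propagator. When $\alpha>1/2$, very little of this wave returns coherently to the scatterers. We use this in two ways.

For the entropy, we compose $U$ with a rank-one unitary perturbation of the identity built from $e$, so that $u$ becomes exactly stationary. We show that the perturbed propagator, twisted by a weight, obeys the same pressure bound as the free one. The three-lines theorem then gives \eqref{half}. The entropy theorems quoted above are not used. The iteration of WKB states goes back to \cite{A,AN}, and pressure bounds for propagators to \cite{NZ,Sc}. Complex interpolation also underlies the uncertainty principle \cite{MU} used in \cite{AN}.

For the support, we prove a dichotomy (Theorem~\ref{dich}). Either the emitted wave forces $\mu$ to have a Liouville component, or $u_n$ is close to a quasimode with error $o(h_n/|\log h_n|)$, to which \cite{DJN} applies. Here we borrow the idea of stopping each ray according to its own expansion rate \cite{R,DJN}, and the principle that Lagrangian states equidistribute \cite{Sch}.

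\subsection*{Outline of the paper}
Section~\ref{s2} studies spherical waves for logarithmic times. Section~\ref{s3} describes the emitted wave and proves invariance. Section~\ref{s4} contains the approximation by quasimodes on surfaces. Section~\ref{s5} completes the proofs of Theorem~\ref{main} and Corollary~\ref{cor}, and shows that the exponent is optimal.

\section{Spherical waves on the universal cover}\label{s2}

We rescale the metric so that the injectivity radius and the distances between points of $Q$ exceed $100$. After decreasing $\alpha$, \eqref{hyp} still holds and we may assume $\alpha<1$. We drop the index $n$ and put
\[
\lambda=h^{-1},\qquad \delta=1-\alpha\in(0,\tfrac12),\qquad P=\sqrt\Delta,\qquad U(t)=e^{-it(P-\lambda)},\qquad U=U(1).
\]
Inner products are antilinear in the first entry, and $h$ is always small. The letter $\eps$ denotes a positive constant that may decrease from line to line. We write $X\lessapprox Y$ if $X\le C_\eta h^{-\eta}Y$ for every $\eta>0$. We use the semiclassical calculus of \cite{Z} and the basic theory of Anosov flows \cite{KH}.

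\subsection{Geometry}
Let $\pi:\tM\to M$ be the universal cover. For $y\in\tM$, let $(r,\omega)$ be polar coordinates centered at $y$, and let $\Theta\,dr\,d\omega$ be the volume form. We write $r_y,\Theta_y$ when the center matters. Set $\tau(r,\omega)=(r-1,\omega)$. Let $\Xi(r,\omega)\in S^*M$ be the projection of the covector $dr$, so that $\Xi(r+t,\omega)=\phi_t\Xi(r,\omega)$. The following facts hold on $\{r\ge1\}$, uniformly in $y$.
\begin{enumerate}
\item[(G1)] The Hessian $S$ of $r$ is bounded, and $S\ge c>0$ on vectors tangent to the spheres. Hence $c\le\partial_r\log\Theta\le C$, and $\|D\tau\|\le1$ for $r\ge2$.
\item[(G2)] All covariant derivatives of order at least one of $r$ and of $\log\Theta$ are bounded.
\item[(G3)] $\Theta(r+k,\omega)/\Theta(r,\omega)\asymp\prod_{j=0}^{k-1}J^u(\phi_j\Xi(r,\omega))$.
\end{enumerate}
The first is the Hessian comparison theorem. The third holds because the tangent spaces of the lifted spheres converge exponentially to the unstable spaces. For (G2), put $X=\nabla r$ and differentiate the equations $|X|^2=1$ and $X\log\Theta=\operatorname{div}X$ a total of $j$ times. By induction, $Y=\nabla^jr$ (for $j\ge3$) and then $Y=\nabla^j\log\Theta$ (for $j\ge1$) satisfy $\nabla_XY+\sum_iS_iY=O(1)$, where $S_i$ is $S$ acting on the $i$-th slot. By (G1), every component of $Y$ is damped except the purely radial one, which is explicit and bounded.

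\subsection{Propagation for logarithmic times}
Fix $\varrho\in[\delta,\frac12)$. For a function $a$ on $\tM$ define the pointwise quantity
\[
[a]_s=\sum_{j\le s}h^{\varrho j}|\nabla^ja| .
\]
An \emph{amplitude} is an $h$-dependent function $a\in C_c^\infty(\{r>1\})$ such that $\sup[a]_s\le C_sh^{-C}$ for all $s$, with $C$ independent of $s$. Its \emph{spherical wave} is the function on $M$ given by
\[
\Sw[a](x)=\sum_{\pi(\tilde x)=x}e^{i\lambda r(\tilde x)}a(\tilde x).
\]

Let $V\in C^\infty(S^*M;\R)$. Extend it to a real function in $C_c^\infty(T^*M)$, and let $\mathsf V$ be a self-adjoint quantization of the extension. Then $e^{z\mathsf V}$ is a pseudodifferential operator with principal symbol $e^{zV}$, locally uniformly in $z\in\mathbb C$. Set
\[
U_z=e^{z\mathsf V}U,\qquad E_k=\Big(\frac{\Theta\circ\tau^k}{\Theta}\Big)^{1/2}\exp\Big(z\sum_{j=0}^{k-1}V\circ\Xi\circ\tau^j\Big).
\]
For $z=0$, the map $a\mapsto E_k\,a\circ\tau^k$ preserves the norm of $L^2(\tM)$.

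\begin{lemma}\label{wkb}
Let $K,A>0$, let $z$ range over a bounded set, and let $a$ be an amplitude supported in $\{2\le r\le6\}$. There are an integer $N$ and, for $0\le k\le K\log\lambda$, amplitudes $a_k$ supported in $\tau^{-k}(\supp a)$ such that
\[
U_z^k\Sw[a]=\Sw[a_k]+O_{L^2}(h^A)
\]
and, for every $s$,
\[
[a_k]_s\le2|E_k|\,[a]_{s+2N}\circ\tau^k,\qquad [a_k-E_k\,a\circ\tau^k]_s\le h^\eps|E_k|\,[a]_{s+2N}\circ\tau^k .
\]
The estimates are uniform in $k$, $z$ and the center $y$.
\end{lemma}

\begin{proof}
Let $a'$ be supported in a unit ball and in $\{r\ge2\}$. By (G2), the phases $r_y$ form, up to constants, a bounded family in $C^\infty$ on such balls. Stationary phase therefore gives, uniformly,
\begin{equation}\label{onestep}
U_z\Sw[a']=\sum_{j<N}h^j\Sw[\mathcal T_ja']+O_{L^2}\big(h^N\|a'\|_{C^{2N+C}}\big).
\end{equation}
Here $\mathcal T_0a'=E_1\,a'\circ\tau$, and $\mathcal T_j$ is $\mathcal T_0$ followed by a differential operator of order at most $2j$, whose coefficients have bounded derivatives. The same expansion holds for $\Op_h(b)$ in place of $U_z$, with leading term $(b\circ\Xi)a'$ and without the shift $\tau$.

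We have $\|D\tau\|\le1$, and the higher derivatives of $\tau$ and all derivatives of $\log E_1$ are bounded. The chain rule gives
\[
[\mathcal T_0a']_s\le(1+C_sh^\varrho)|E_1|\,[a']_s\circ\tau,\qquad
[h^j\mathcal T_ja']_s\le C_{s,j}h^{j(1-2\varrho)}|E_1|\,[a']_{s+2j}\circ\tau .
\]
Define
\[
a_k=\sum_{j_1+\dots+j_k<N}h^{j_1+\dots+j_k}\,\mathcal T_{j_k}\cdots\mathcal T_{j_1}a .
\]
There are at most $k^j$ terms of total order $j$. Since $k\le K\log\lambda$ and $\varrho<1/2$, both pointwise bounds follow.

The support of $a_k$ is covered by $O(e^{Ck})$ unit balls, and $\|U_z\|\le e^C$. Summing the remainders in \eqref{onestep} over the balls and over the steps gives an error $O(h^{N(1-2\varrho)-C}e^{Ck})$, with $C$ independent of $N$. This is $O(h^A)$ for large $N$.
\end{proof}

Fix a locally finite cover $(B_i)$ of $\tM$ by unit balls that is invariant under deck transformations. Put
\[
Z_k=\sup_{y}\sum_i\ \sup_{B_i\cap\{k+2\le r\le k+6\}}|E_k| .
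\]
In the situation of Lemma~\ref{wkb}, the triangle inequality gives
\begin{equation}\label{norm}
\|U_z^k\Sw[a]\|\le CZ_k\sup[a]_{2N}+O(h^A).
\end{equation}
We write $\Prs$ for the topological pressure with respect to $\phi_1$ on $S^*M$.

\begin{lemma}\label{pressure}
If $\Prs(V-\frac12\log J^u)<0$ and $\re z=1$, then $Z_k\le Ce^{-ck}$ for some $c>0$.
\end{lemma}

\begin{proof}
In each ball that contributes to the sum, choose a point $x_i$ where $|E_k|$ is at least half of its supremum. Put $\xi_i=\Xi(\tau^kx_i)$. By (G3),
\[
|E_k(x_i)|\le C\exp\sum_{j<k}\big(V-\tfrac12\log J^u\big)(\phi_j\xi_i).
\]
Let $\sigma>0$ be small. If the orbits of $\xi_i$ and $\xi_{i'}$ are $\sigma$-close at times $0,\dots,k-1$, then so are their lifts starting near $y$, and hence $\dist(x_i,x_{i'})\le1$. For each $i$ this happens for a bounded number of $i'$. The family $(\xi_i)$ therefore splits into a bounded number of $(k,\sigma)$-separated sets. The claim follows from the definition of the pressure.
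\end{proof}

\subsection{Overlaps of waves centered at the scatterers}
Choose one lift of each point of $Q$. From now on, unless another center is specified, an amplitude is a family of amplitudes $a_p$ centered at these lifts $p$. The wave $\Sw[a]$ and all integrals of $a$ include the sum over $p$. For any other $y\in\pi^{-1}(Q)$, we write $a_y$ for the translate centered at $y$. Distinct points of $\pi^{-1}(Q)$ are more than $100$ apart. In particular $\|\Sw[a]\|=\|a\|_{L^2}$ if $a$ is supported in $\{r\le 6\}$.

For $y\ne p$, let $\omega_{y,p}$ be the direction at $p$ pointing away from $y$. In polar coordinates at $p$, define the tube
\[
\mathcal C(y,p)=\{2\le r\le6,\ |\omega-\omega_{y,p}|\le Ch^\varrho\}.
\]

\begin{lemma}\label{overlap}
Let $a$ and $a'$ be amplitudes supported in $\{2\le r\le6\}$ and $\{2\le r\le C\log\lambda\}$ respectively. Then
\[
|\langle\Sw[a],\Sw[a']\rangle|\le\int|a||a'|+\sum_p\ \sum_{y\in\pi^{-1}(Q)\setminus\{p\}}\ \int_{\mathcal C(y,p)}|a_p||a'_y|+O(h^\infty).
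\]
\end{lemma}

\begin{proof}
The inner product equals $\sum_{p,y}\int_{\tM}e^{i\lambda(r_y-r_p)}\overline{a_p}a'_y$, and the number of nonzero terms is at most a power of $\lambda$. The terms $y=p$ contribute at most $\int|a||a'|$.

Let $y\neq p$, and let $x$ have coordinates $(r,\omega)$ at $p$, with $2\le r\le 6$. Flow the vectors $\nabla r_p(x)$ and $\nabla r_y(x)$ backwards for time $r$. The first becomes $(p,\omega)$. The second stays in the graph of $\nabla r_y$, which is Lipschitz. Hence $|\omega-\omega_{y,p}|\le C|\nabla r_y-\nabla r_p|(x)$.

Now insert a cutoff to the region $|\nabla r_y-\nabla r_p|\le2h^\varrho$, which lies in the tube. On the complementary part, each integration by parts gains $h^{1-2\varrho}$.
\end{proof}

For $a$ supported in $\{2\le r\le6\}$, define the envelope
\[
a^*_s(\omega)=\sup\Big\{\sum_{j\le s}h^{\delta j}|\nabla^ja|(r,\omega')\ :\ 2\le r\le6,\ |\omega'-\omega|\le h^\delta\Big\}.
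\]
We call $a$ \emph{tame} if $\int(a_s^*)^2\,d\omega\lessapprox1$ for every $s$. In that case
\begin{equation}\label{sup}
[a]_s\le a_s^*,\qquad \sup [a]_s\lessapprox h^{-\delta(d-1)/2}.
\end{equation}
Take $\varrho>\delta$. The tubes have volume $O(h^{\varrho(d-1)})$. For tame $a,a'$ and $k\le K\log\lambda$, Lemmas~\ref{wkb} and \ref{overlap} thus give
\begin{equation}\label{return}
|\langle\Sw[a],U_z^k\Sw[a']\rangle|\le\int|a||a'_k|+O(h^\eps)Z_k+O(h^A),
\end{equation}
for any $\eps<(\varrho-\delta)(d-1)$. The choice $\delta<\varrho<1/2$ is possible precisely because $\alpha>1/2$.

\section{The wave emitted by the scatterers}\label{s3}

Let $u$ satisfy \eqref{hyp}, and pass to a subsequence that defines $\mu_0$. The source $f=(\Delta-\lambda^2)u$ is supported within distance $h^\alpha$ of $Q$, and $\|f\|_{H^{-2}}\le C\lambda^2$. For $\chi\in C_c^\infty(\R)$ put
\[
\Pi_\chi=\int\chi(t)U(t)\,dt=\widehat\chi(P-\lambda).
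\]
If $\supp\chi\subset(2,6)$, the short-time parametrix of the wave group gives
\begin{equation}\label{kernel}
\Pi_\chi(x,y)=\lambda^{\frac{d-1}2}e^{i\lambda\dist(x,y)}a_\chi(x,y)+O_{C^\infty}(h^\infty).
\end{equation}
Here $a_\chi$ is bounded in $C^\infty$ and vanishes unless $\dist(x,y)\in\supp\chi$; see \cite[Lemma 5.1.3]{So}.

\begin{lemma}\label{tame}
If $\supp\chi\subset(2,6)$, then $h\Pi_\chi f=\Sw[a]+O_{L^2}(h^\infty)$, where $a$ is tame and is supported in $\{\dist(r,\supp\chi)\le2h^\alpha\}$.
\end{lemma}

\begin{proof}
Use \eqref{kernel} near each $q\in Q$, with a cutoff to $\{\dist(y,q)\le2h^\alpha\}$. This gives the formula, with $a(x)$ obtained by testing $f$ against a multiple of $e^{i\lambda\psi(x,\cdot)}a_\chi(x,\cdot)$, where
\[
\psi(x,\exp_qv)=\dist(x,\exp_qv)-\dist(x,q)=-\langle v,\omega\rangle+O(|v|^2).
\]
The expansion can be differentiated in $x=(r,\omega)$. So all $x$-derivatives of $\lambda\psi$ are $O(h^{-\delta})$, and those involving $\partial_r$ are $O(h^{2\alpha-1})=O(1)$. The bound on $\|f\|_{H^{-2}}$ now yields
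\[
|\partial_r^i(h^\delta\partial_\omega)^ja|\le C_{ij}h^{-C},
\]
with $C$ independent of $i$ and $j$.

On the other hand, $h\Pi_\chi f=h(P^2-\lambda^2)\widehat\chi(P-\lambda)u$ is bounded in $L^2$, so $\|a\|_{L^2}\le C$. Interpolating between this bound and derivatives of very high order gives $\|\partial_r^i(h^\delta\partial_\omega)^ja\|_{L^2}\lessapprox1$ for all $i,j$. The Sobolev embedding on boxes of radial size $1$ and angular size $h^\delta$ shows that $a$ is tame.
\end{proof}

\begin{proposition}\label{inv}
Let $\int\chi=1$. Along a subsequence,
\[
\Pi_\chi u=\one_{\{|P-\lambda|\le1\}}u+o_{L^2}(1),\qquad \|(P-\lambda)\Pi_\chi u\|\to0 .
\]
The semiclassical defect measure of $\Pi_\chi u$ is the restriction of $\mu_0$ to $T^*(M\setminus Q)$. In particular, Theorem~\ref{main}(1) holds.
\end{proposition}

\begin{proof}
Pass to a subsequence along which the spectral measure of $P-\lambda$ in the state $u$ converges vaguely to a finite measure $\nu$ on $\R$. Let $\chi_1,\chi_2$ be supported in $(2,6)$, and let $k\ge0$ be an integer such that $\supp\chi_1$ and $k+\supp\chi_2$ are disjoint. By Lemma~\ref{tame} and \eqref{return} with $z=0$,
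\[
4\int\overline{\widehat\chi_1(s)}\,\widehat\chi_2(s)e^{-iks}s^2\,d\nu(s)=\lim h^2\langle\Pi_{\chi_1}f,U^k\Pi_{\chi_2}f\rangle=0 .
\]
Hence the Fourier transform of $s^2\nu$ vanishes on $(0,\infty)$, and by symmetry on $(-\infty,0)$. It follows that $s^2\nu=p(s)\,ds$ for a polynomial $p$. Since $\nu$ is finite, $p(s)/s^2$ is integrable both at $0$ and at infinity, which forces $p=0$. So $\nu$ is a multiple of the Dirac mass at $0$. This proves the two displayed statements.

Thus $\Pi_\chi u$ is a quasimode of $h^2\Delta$ with error $o(h)$. Its semiclassical defect measure $\mu'$, taken along a further subsequence, does not depend on $\chi$. It is carried by $S^*M$, is invariant, and has mass $\lim\|\Pi_\chi u\|^2$.

By finite propagation speed, $\cos(tP)u=\cos(t\lambda)u$ at distance greater than $|t|+h^\alpha$ from $Q$. Also
\[
\Pi_\chi=2\int\chi(t)e^{it\lambda}\cos(tP)\,dt+O_{L^2\to L^2}(h^\infty).
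\]
If $\supp\chi\subset(-\sigma,\sigma)$, it follows that $\Pi_\chi u=u+O_{L^2}(h^\infty)$ at distance greater than $2\sigma$ from $Q$. As $\sigma$ is arbitrary, $\mu'=\mu_0$ over $M\setminus Q$. Finally, the invariant measure $\mu'$ gives no mass to the fibers over $Q$.
\end{proof}

We next adjust $u$ so that the waves emitted in consecutive units of time hardly overlap.

\begin{proposition}\label{normal}
There are unit vectors $w=c\,\one_{\{|P-\lambda|\le1\}}u+o_{L^2}(1)$, with $c>0$ constant and with semiclassical defect measure $\mu$, that have the following properties.
\begin{enumerate}
\item The vector $e=Uw-w$ tends to $0$ in $L^2$. For every $A$ we have $e=\Sw[a]+O_{L^2}(h^A)$, with $a$ tame and supported in $\{3\le r\le4+h^\delta\}$.
\item If $z$ ranges over a bounded set and $\sup_kZ_k\le C$, then $\|U_z^kw\|\le\lambda^d$ for $k\le K\log\lambda$, for any fixed $K$ and small $h$.
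\end{enumerate}
\end{proposition}

\begin{proof}
Take $\chi$ supported in $(2,3)$ with $\int\chi=1$, and put
\[
u'=\tfrac h2(P+\lambda)\Pi_\chi u=\Pi_\chi u-\tfrac{ih}2\Pi_{\chi'}u .
\]
Then $(P-\lambda)u'=\frac h2\Pi_\chi f$. By Lemma~\ref{tame},
\[
Uu'-u'=-i\int_0^1U(t)(P-\lambda)u'\,dt=-\tfrac{ih}2\Pi_{\chi*\one_{[0,1]}}f=\Sw[a']+O_{L^2}(h^\infty),
\]
with $a'$ tame and supported in $\{2<r<4\}$. By Proposition~\ref{inv}, $\|a'\|_{L^2}\to0$.

Let $\vartheta(r)$ be a cutoff at scale $h^\delta$, with values in $[0,1]$, equal to $1$ for $r\le3$ and to $0$ for $r\ge3+h^\delta$. Set $u''=u'+\Sw[\vartheta a']$. Then $u''-u'\to0$ and
\[
Uu''-u''=\Sw[(1-\vartheta)a']+U\Sw[\vartheta a']+O_{L^2}(h^\infty).
\]
By Lemma~\ref{wkb} with $k=1$ and $\varrho=\delta$, the right side has the form required in (1). The norm of $u''$ has a positive limit, by Proposition~\ref{inv} and the hypothesis on $\mu_0$. We take $w=u''/\|u''\|$.

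For (2), formula \eqref{kernel} writes $u'$ as a superposition of spherical waves with arbitrary centers and with amplitudes bounded in $C^\infty$. The total weight is $O(\lambda^{(d-1)/2}\|u\|_{L^1})$. Apply \eqref{norm} to each of these waves, and apply \eqref{norm} and \eqref{sup} to $\Sw[\vartheta a']$.
\end{proof}

Two consequences will be used repeatedly. Since $\|w+e\|=\|w\|$,
\begin{equation}\label{optical}
\re\langle w,e\rangle=-\tfrac12\|e\|^2,\qquad \re\langle e,Uw\rangle=\tfrac12\|e\|^2 .
\end{equation}
Next, the support of $a$ meets $\tau^{-k}(\supp a)$ only for $k\le1$. For $k=1$ the intersection lies in a shell of width $h^\delta$. Therefore
\begin{equation}\label{thin}
\int|a||a_1|\lessapprox h^\delta,\qquad \int|a||a_k|=0\quad(k\ge2).
\end{equation}

\section{Approximation by quasimodes on surfaces}\label{s4}

In this section $d=2$, and $w,e,a$ are given by Proposition~\ref{normal}. Let $\Li$ be the Liouville probability measure. By ergodicity, the absolutely continuous part of $\mu$ equals $\theta\Li$ for some $\theta\in[0,1]$.

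\begin{theorem}\label{dich}
There is $C=C(M,g,Q,\alpha)$ such that, for every $K\ge1$,
\[
\limsup_{h\to0}\big\|w-\one_{\{|P-\lambda|\le1/(K\log\lambda)\}}w\big\|\le CK\sqrt\theta .
\]
In particular, if $\mu$ has no Liouville component, then $w$ is $o(1)$-close to a quasimode of $h^2\Delta$ with error $o(h/|\log h|)$.
\end{theorem}

We shall follow the emitted wave until it has spread over the surface, and test $w$ against the result. Fix exponents
\[
\delta<\beta<\gamma<\varrho<\tfrac12 .
\]
On the shells $\{3\le r\le5\}$ put $\Theta_k(r,\omega)=\Theta(r+k,\omega)$. Let $G$ be a smooth nonincreasing function, equal to $1$ on $(-\infty,\beta]$ and to $0$ on $[\gamma,\infty)$. Define
\[
G_k=G\Big(\frac{\log\Theta_k}{\log\lambda}\Big),\qquad m_k=G_{k-1}-G_k,\qquad
\Phi=\sum_{k\ge0}U^k\Sw[G_ka],\qquad v=\sum_{k\ge1}U^k\Sw[m_ka].
\]
By (G1), $G_0=1$, the sums have $O(\log\lambda)$ nonzero terms, and
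\begin{equation}\label{mk}
0\le m_k\le\frac C{\log\lambda},\qquad \supp m_k\subset\{\lambda^\beta\le\Theta_k\le C\lambda^\gamma\}.
\end{equation}
For $b\in C^\infty(S^*M)$, extended to $C_c^\infty(T^*M)$, put $b_k(r,\omega)=b(\Xi(r+k,\omega))$.

The vector field $\partial_\omega$ is $\Theta$ times the unit normal to the rays. So (G2) gives $\partial_r^i\partial_\omega^jF=O(\Theta^j)$ for $i+j\ge1$, both for $F=\log\Theta$ and for $F=b\circ\Xi$. It follows that each of the functions $m=G_k,\ m_k,\ b_km_k$ satisfies $[m]_s\le C_s$. We call a function with these bounds a \emph{multiplier}. For a multiplier $m$ we have $[ma]_s\le C_sa_s^*$.

We also need a separation property. If $y\ne y'$ belong to $\pi^{-1}(Q)$, and $x$ satisfies $r_y(x)\ge1$ and $|r_y(x)-r_{y'}(x)|\le50$, then
\begin{equation}\label{sep}
|\nabla r_y(x)-\nabla r_{y'}(x)|\ge c/\Theta_y(x).
\end{equation}
Indeed, $\Theta_y(x)=\Theta_x(y)$, and $\log\Theta_x$ is Lipschitz. On the circle with center $x$ through $y$, a unit arc starting at $y$ therefore subtends an angle at least $c/\Theta_y(x)$. If the angle between $y$ and $y'$ were smaller, we would have $\dist(y,y')\le51$.

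\begin{lemma}\label{nr}
Let $m,m'$ be multipliers and let $1\le k\le C\log\lambda$. If $m'$ is supported in $\{\Theta_k\le C\lambda^\gamma\}$, then
\[
\langle\Sw[ma],U^k\Sw[m'a]\rangle=O(h^\eps).
\]
\end{lemma}

\begin{proof}
Write $U^k\Sw[m'a]=\Sw[a']+O(h^A)$ by Lemma~\ref{wkb}, and apply Lemma~\ref{overlap}. The term $\int|ma||a'|$ is $O(h^\eps)$, as in \eqref{thin}. For each $p$, the sum over $y\ne p$ is at most
\[
C\Big(\sum_y\int_{\mathcal C(y,p)}|a_p|^2\Big)^{1/2}\Big(\sum_y\int_{B(p,6)}|a'_y|^2\Big)^{1/2},
\]
where we keep only those $y$ for which $\supp a'_y$ meets $B(p,6)$.

The translates of $B(p,6)$ are disjoint, so the second factor is at most $\|a'\|_{L^2}\lessapprox1$. The points $y$ that we keep satisfy $|r_y(p)-k|\le11$ and $\Theta_y(p)\le C\lambda^\gamma$. By \eqref{sep}, their directions $\omega_{y,p}$ are $ch^\gamma$-separated. On an interval of length $ch^\gamma$ about $\omega_{y,p}$, the envelope $a_0^*$ dominates the supremum of $|a_p|$ over the tube, because $\varrho>\gamma>\delta$. Hence
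\[
\sum_y\int_{\mathcal C(y,p)}|a_p|^2\le Ch^{\varrho-\gamma}\int(a_0^*)^2\,d\omega\lessapprox h^{\varrho-\gamma}.\qedhere
\]
\end{proof}

\begin{lemma}\label{equi}
There is a constant $C$, independent of $b$, such that
\[
\|v\|^2\le\frac{C\|e\|^2}{\log\lambda}+O(h^\eps),\qquad
\|\Op_h(b)v\|^2\le\Big(C\int|b|^2d\Li+o(1)\Big)\frac{\|e\|^2}{\log\lambda}+O(h^\eps).
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{nr}, the terms of $v$ are orthogonal up to errors $O(h^\eps)$. The first bound then follows from \eqref{mk}. We prove the second in three steps.

\emph{Step 1: moving the observable to the source.} We claim that
\begin{equation}\label{egorov}
\Op_h(b)U^k\Sw[m_ka]=U^k\Sw[b_km_ka]+O_{L^2}(h^\eps).
\end{equation}
By Lemma~\ref{wkb} and the expansion of $\Op_h(b)$ recalled after \eqref{onestep}, both sides are spherical waves with leading amplitude $E_k\,(b_km_ka)\circ\tau^k$. Their difference is $\Sw[a']+O(h^A)$, where $|a'|\le h^\eps E_k\,a_s^*$ for some $s$. Moreover $a'$ is supported in $\{k+3\le r\le k+5,\ \Theta\le C\lambda^\gamma\}$.

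By \eqref{sep}, the phases of two different branches of $\Sw[a']$ have gradients that differ by at least $ch^\gamma\ge h^\varrho$. Integration by parts shows that the branches are orthogonal up to $O(h^\infty)$. Hence $\|\Sw[a']\|\le\|a'\|_{L^2}+O(h^\infty)=O(h^\eps)$, which proves \eqref{egorov}.

Now use Lemma~\ref{nr} for the cross terms, noting that $\Theta_{k-l}\le\Theta_k$. We obtain
\begin{equation}\label{diag}
\|\Op_h(b)v\|^2\le\frac C{\log^2\lambda}\sum_{k\le C\log\lambda}\int_{\{\Theta_k\ge\lambda^\beta\}}|b_k|^2|a|^2+O(h^\eps).
\end{equation}

\emph{Step 2: equidistribution of arcs.} Let $\Gamma$ range over the arcs of length at most $1$ on circles of radius at least $1$, lifted to $S^*M$ by $\Xi$. For continuous $F\ge0$,
\begin{equation}\label{arcs}
\limsup_{t\to\infty}\ \sup_\Gamma\int_\Gamma F\circ\phi_t\,d\ell\le C\int F\,d\Li .
\end{equation}
This follows from the thickening argument of Margulis \cite{Ma}, which we recall. The weak stable foliation is $C^1$ and is uniformly transverse to the arcs. Thicken $\Gamma$ by weak stable discs of radius $\sigma$; under $\phi_t$, $t\geq0$, these keep diameter $O(\sigma)$. The thickened set is covered by $O(1/\sigma)$ balls of radius $O(\sigma)$, taken from a finite family independent of $\Gamma$. Mixing, applied to these balls, bounds the left side of \eqref{arcs} by $C\int F\,d\Li$ plus a multiple of the modulus of continuity of $F$ at scale $C\sigma$. Now let $\sigma\to0$.

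\emph{Step 3: the diagonal terms.} Given $\eta>0$, use \eqref{arcs} to fix $t$ such that $\int_\Gamma|b|^2\circ\phi_t\,d\ell\le C\int|b|^2d\Li+\eta$ for all $\Gamma$. Only $k\ge c\log\lambda$ contribute to \eqref{diag}. For such $k$ and fixed $r$, cut the circle of radius $r+k-t$ into arcs of length between $1/2$ and $1$.

Let $I$ be the angular interval of one of these arcs, and suppose that $\Theta_k\ge\lambda^\beta$ somewhere on $I$. By (G2), $\Theta\asymp|I|^{-1}$ along the arc. So $|I|\le C_th^\beta$, and
\[
\int_I|b_k|^2\,d\omega\le C|I|\Big(\int|b|^2d\Li+\eta\Big).
\]
Since $\beta>\delta$, the amplitude is almost constant on $I$:
\[
\sup_I|a|^2\le2\inf_I|a|^2+C_th^{2(\beta-\delta)}\inf_I(a_1^*)^2 .
\]
Multiply these two bounds, sum over $I$ and integrate in $r$. Each integral in \eqref{diag} is then at most $C(\int|b|^2d\Li+\eta)\|e\|^2+O(h^\eps)$. As $\eta$ is arbitrary, the lemma follows.
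\end{proof}

\begin{proof}[Proof of Theorem~\ref{dich}]
The definitions give $(U-1)\Phi=v-e+O(h^A)$. By Lemma~\ref{nr},
\[
\langle w,(U-1)\Phi\rangle=\langle w-Uw,U\Phi\rangle=-\langle e,U\Phi\rangle=O(h^\eps).
\]
Together with \eqref{optical}, this yields
\[
\re\langle w,v\rangle=-\tfrac12\|e\|^2+O(h^\eps).
\]
Put $\kappa=\|e\|^2\log\lambda$. For real $b$ we have
\[
|\langle w,v\rangle|\le\|(1-\Op_h(b))^*w\|\,\|v\|+\|\Op_h(b)v\| .
\]
Lemma~\ref{equi} therefore gives
\[
\limsup\kappa\le C\int(1-b)^2d\mu+C\int b^2d\Li .
\]
Let $b$ converge in $L^2(\mu+\Li)$ to the indicator function of an $\Li$-null set that carries the singular part of $\mu$. We obtain $\limsup\kappa\le C\theta$.

For $k\le c\log\lambda$ we have $\Theta_k\le\lambda^\gamma$ on the whole shell. Lemma~\ref{nr} then gives
\[
\|U^kw-w\|^2=\Big\|\sum_{j<k}U^je\Big\|^2=k\|e\|^2+O(h^\eps)\le C\theta+o(1).
\]
By the triangle inequality, $\|U^kw-w\|\le CK\sqrt\theta+o(1)$ for all $k\le T=\lceil K\log\lambda\rceil$. Finally,
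\[
\frac1T\sum_{k=1}^T|e^{-iks}-1|^2\ge c\qquad\text{for }\ \frac1{K\log\lambda}\le|s|\le1,
\]
and $\one_{\{|P-\lambda|>1\}}w\to0$. The spectral theorem gives the stated bound. When $\theta=0$, we let $K$ tend to infinity slowly.
\end{proof}

\section{Properties of semiclassical defect measures}\label{s5}

\subsection{Proof of Theorem~\ref{main}(2)}
The dimension is again arbitrary, and $w,e,a$ are given by Proposition~\ref{normal}. The main point is the implication
\begin{equation}\label{goal}
\Prs\big(V-\tfrac12\log J^u\big)<0\quad\Longrightarrow\quad\int V\,d\mu\le0,\qquad V\in C^\infty(S^*M;\R).
\end{equation}
Fix $V$ satisfying the hypothesis of \eqref{goal}. Fix also $K,\eta>0$, and let $T=\lfloor K\log\lambda\rfloor$.

\smallskip
\emph{Step 1: a unitary dynamics for which $w$ is stationary.} If $\|e\|<(\log\lambda)^{-2}$, set $R=1$. Otherwise set
\[
\hat e=\frac e{\|e\|},\qquad\zeta=\frac{\|e\|^2}{\langle e,Uw\rangle},\qquad R=1-\zeta\,\hat e\,\langle\hat e,\cdot\,\rangle .
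\]
By \eqref{optical}, $\re(1/\zeta)=1/2$, that is, $|1-\zeta|=1$. So $R$ is unitary and $|\zeta|\le2$. Moreover $RUw=Uw-e=w$. In both cases,
\begin{equation}\label{stat}
U(RU)^kw=w+o_{L^2}(1)\qquad\text{uniformly for }0\le k\le T .
\end{equation}

\smallskip
\emph{Step 2: the scatterers do not spoil the pressure bound.} Fix $Y>0$. We claim that, for small $h$,
\begin{equation}\label{bound}
\|(RU_z)^Tw\|\le\lambda^{3d}\qquad\text{if }\re z=1,\ |\im z|\le Y .
\end{equation}
The exponent does not depend on $K$ or $Y$. By Lemma~\ref{pressure}, $Z_k\le Ce^{-ck}$. Proposition~\ref{normal}(2) then gives $\|U_z^kw\|\le\lambda^d$ for $k\le T$. This proves the claim when $R=1$.

In the other case, take $A$ large in Proposition~\ref{normal}(1), depending on $K$ and $V$. By \eqref{norm} and \eqref{sup}, $\|U_z^k\hat e\|\le\lambda^d$ for $k\le T$. By \eqref{return} and \eqref{thin},
\begin{equation}\label{small}
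\sum_{k=1}^T|\langle\hat e,U_z^k\hat e\rangle|=O(h^\eps\log^4\lambda)\le\tfrac14 .
\end{equation}
Put $x_k=(RU_z)^kw$ and $c_k=\langle\hat e,U_zx_{k-1}\rangle$, so that $x_k=U_zx_{k-1}-\zeta c_k\hat e$. Iterating, we find
\[
x_k=U_z^kw-\zeta\sum_{j=1}^kc_jU_z^{k-j}\hat e,\qquad
c_k=\langle\hat e,U_z^kw\rangle-\zeta\sum_{j=1}^{k-1}c_j\langle\hat e,U_z^{k-j}\hat e\rangle .
\]
The second identity and \eqref{small} give $\max_{k\le T}|c_k|\le2\lambda^d$. The first then gives $\|x_T\|\le\lambda^d+4T\lambda^{2d}$, which proves \eqref{bound}.

\smallskip
\emph{Step 3: interpolation.} Consider the entire function
\[
F(z)=e^{\eta Tz^2}\big\langle(RU)^Tw,(RU_z)^Tw\big\rangle .
\]
It satisfies $F(0)=1$ and is bounded on the strip $0\le\re z\le1$. For imaginary $z$ the operator $RU_z$ is unitary, so $|F|\le1$ on the line $\re z=0$.

Choose $Y$, independent of $h$, such that $\eta Y^2\ge\|\mathsf V\|$. On the line $\re z=1$, use \eqref{bound} when $|\im z|\le Y$, and use $\|RU_z\|\le e^{\|\mathsf V\|}$ otherwise. This gives $|F|\le e^{\eta T}\lambda^{3d}$ on that line. By the three-lines theorem,
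\[
|F(x)|\le\big(e^{\eta T}\lambda^{3d}\big)^x,\qquad0\le x\le1 .
\]
Equality holds at $x=0$. Differentiating there, we get
\[
\re F'(0)\le\eta T+3d\log\lambda .
\]
On the other hand, by unitarity and \eqref{stat},
\[
F'(0)=\sum_{k=0}^{T-1}\big\langle U(RU)^kw,\mathsf V\,U(RU)^kw\big\rangle=T\Big(\int V\,d\mu+o(1)\Big).
\]
Thus $\int V\,d\mu\le\eta+3d/K$. Letting $\eta\to0$ and $K\to\infty$ proves \eqref{goal}.

\smallskip
\emph{Step 4: from pressure to entropy.} Adding constants to $V$ in \eqref{goal} shows that
\[
\int V\,d\mu\le\Prs\big(V-\tfrac12\log J^u\big)
\]
for all smooth $V$, and hence for all continuous $V$. Taking $V=\Psi+\frac12\log J^u$, we obtain
\[
\frac12\int\log J^u\,d\mu\le\inf_{\Psi\in C(S^*M;\R)}\Big(\Prs(\Psi)-\int\Psi\,d\mu\Big).
\]
The entropy map of a $C^\infty$ diffeomorphism of a compact manifold is upper semicontinuous \cite{N}. Under this condition the infimum equals the entropy of $\mu$ for $\phi_1$, by \cite[Theorem 9.12]{W}. This proves \eqref{half}.\qed

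\subsection{Proof of Theorem~\ref{main}(3)}
We use \cite[Theorem 2]{DJN}, which states the following. On a closed connected surface of negative curvature, let $b\in C_c^\infty(T^*M)$ with $b|_{S^*M}\not\equiv0$. Then there is $C_b$ such that, for small $h$ and all $\psi\in H^2(M)$,
\[
\|\psi\|\le C_b\|\Op_h(b)\psi\|+C_b\frac{\log(1/h)}h\|(h^2\Delta-1)\psi\| .
\]
Choose $b$ with $0\le b\le1$ whose restriction to $S^*M$ is nonzero and supported in $\mathcal U$. Apply the estimate to $\psi=\one_{\{|P-\lambda|\le1/(K\log\lambda)\}}w$. The last term is at most $3C_b/K$, so Theorem~\ref{dich} gives
\[
1\le C_b\,\mu(\mathcal U)^{1/2}+\frac{3C_b}K+C(1+C_b)K\sqrt\theta .
\]
Take $K=\max(1,6C_b)$. Since $\theta\Li(\mathcal U)\le\mu(\mathcal U)$, we obtain a positive lower bound for $\mu(\mathcal U)$ that depends only on $M,g,Q,\alpha$ and $\mathcal U$.\qed

\subsection{Proof of Corollary~\ref{cor}}
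A sequence \eqref{point} satisfies \eqref{hyp} for every $\alpha$. By \cite[Theorem 1.1]{V1}, in negative curvature each of its semiclassical defect measures $\mu_0$ is an invariant probability measure on $S^*M$. It therefore gives no mass to the fibers over $Q$, and $\mu=\mu_0$ in Theorem~\ref{main}. This proves \eqref{half} and, for $d=2$, full support.

In curvature $-1$ we have $\int\log J^u\,d\mu=d-1$. Entropy is affine, vanishes for measures carried by closed geodesics, and never exceeds $d-1$. So closed geodesics carry at most half of the mass.

Suppose that the uniform bound in (2) fails. Then there are normalized eigenfunctions $u_n$ of operators $\Delta_{Q,L_n}$, with eigenvalues $\lambda_n^2\ge0$, such that $\|u_n\|_{L^2(\Omega)}\to0$. By full support, the $\lambda_n$ are bounded. We have $(\Delta-\lambda_n^2)u_n=\sum_q\beta_{n,q}\delta_q$, and testing against bump functions shows that the $\beta_{n,q}$ are bounded. Hence $(u_n)$ is bounded in $H^{1/2}(M)$. A subsequence converges in $L^2$ to a normalized function that solves a Helmholtz equation on the connected set $M\setminus Q$ and vanishes on $\Omega$. This contradicts unique continuation.\qed

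\subsection{Optimality of the exponent}

\begin{proposition}\label{sharp}
Let $0<\alpha<1/2$, let $\Gamma$ be a primitive closed geodesic, and let $Q=\{q\}$ with $q\in\Gamma$. There is a sequence satisfying \eqref{hyp} whose semiclassical defect measure is the invariant probability measure on $\Gamma$. Each $u_n$ is an eigenfunction of a self-adjoint operator $\Delta+\mathsf R_n$, where $\mathsf R_n$ has rank at most two and acts within the ball $B(q,h_n^\alpha)$.
\end{proposition}

\begin{proof}
Let $\ell$ be the length of $\Gamma$. Take Fermi coordinates $(s,x')$ along a lift of $\Gamma$, with $s=0$ at a lift of $q$. For $-1\le s\le\ell+1$ there is a Gaussian beam that solves the Helmholtz equation up to $O(h^\infty)$ and decays like $e^{-c|x'|^2/h}$; see \cite{Ra}. Its mass is asymptotically uniform in $s$.

Multiply the beam by a cutoff in $s$ that equals $1$ on $[0,\ell]$ and vanishes outside $[-h^\alpha/4,\ell+h^\alpha/4]$. Multiply it also by a cutoff to $|x'|\le h^\alpha/4$. Since $\alpha<1/2$, this second cutoff costs only $O(h^\infty)$. Projecting to $M$ and normalizing, we obtain a function $u_0$ with the required semiclassical defect measure, such that
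\[
(\Delta-\lambda^2)u_0=f+f',\qquad\supp f\subset B=B(q,h^\alpha),\qquad\|f'\|=O(h^\infty).
\]
By Weyl's law we can let $\lambda\to\infty$ with $\lambda^2$ at distance at least $\lambda^{-d}$ from the spectrum of $\Delta$. Then $u=u_0-(\Delta-\lambda^2)^{-1}f'$ differs from $u_0$ by $O(h^\infty)$ and solves $(\Delta-\lambda^2)u=f$. After normalization it satisfies \eqref{hyp}.

The function $\one_Bu$ is not zero, and $\langle\one_Bu,f\rangle=\langle u,(\Delta-\lambda^2)u\rangle$ is real. So there is a self-adjoint operator $\mathsf R$ on the span of $\one_Bu$ and $f$ with $\mathsf R(\one_Bu)=-f$. Extend it by zero on the orthogonal complement. Then $(\Delta+\mathsf R)u=\lambda^2u$.
\end{proof}

This measure has zero entropy and does not have full support. Thus both (2) and (3) of Theorem~\ref{main} fail for every $\alpha<1/2$.

\end{document}
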